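\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Yn}{Y_{\mathrm{norm}}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Doubly-resonant saddle-nodes: a short proof]{Doubly-resonant saddle-nodes in $(\C^3,0)$: a short proof of the sectorial normalization and of the analytic classification}
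\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bittmann's theorems on doubly-resonant saddle-nodes in $(\C^3,0)$, a class of singularities that includes the Painlev\'e equations at infinity. These theorems state that the formal normalizing map is 1-summable and that the Stokes diffeomorphisms describe the moduli space. We determine the product of the two unknown coordinates before the coordinates themselves. The conjugacy equation then becomes three scalar linear equations, each solved by one integral. Summability follows from an estimate on Fourier coefficients.
\end{abstract}

\maketitle

\section{Introduction}

A \textbf{diagonal doubly-resonant saddle-node} is a germ of holomorphic vector field
\begin{equation}\label{eq:Y}
Y=x^2\partial_x+\big(-\lambda y_1+F_1(x,y)\big)\partial_{y_1}+\big(\lambda y_2+F_2(x,y)\big)\partial_{y_2}
\end{equation}
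at the origin of $\C^3$, where $y=(y_1,y_2)$, $\lambda\in\C^*$, and $F_1,F_2$ vanish to order at least two. There are two reasons to study these germs.
\begin{enumerate}
\item They carry two independent resonances, so they lie just beyond the classical theory of saddle-nodes and 1-resonant fields \cite{HKM,MR,Sto}.
\item For generic parameters, they describe the singularity at infinity of the first five Painlev\'e equations \cite{Yos}.
\end{enumerate}

The sectorial normal forms of Shimomura \cite{Shi} and Stolovitch \cite{Sto}, and the summable ones of \cite{BDM,DMK}, require $Y$ to be linear on $\{x=0\}$. This excludes the Painlev\'e equations. Yoshida's transformations \cite{Yos} apply to those equations, but only where $|y_1y_2|$ is small compared with $|x|$. Bittmann \cite{Bit} removed both restrictions and obtained an analytic classification. Klime\v{s} \cite{Kli} proved an analogue for Hamiltonian systems and their unfoldings. Those systems have residue zero, so his theorem does not contain Bittmann's. We know of no proof of the latter besides the original one.

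\subsection{Scope of the paper}

We reprove the main theorems of \cite{Bit} under the same hypotheses. Put $v=y_1y_2$ and
\begin{equation}\label{eq:norm}
\Yn=x^2\partial_x+\sum_{j=1,2}\Big((-1)^j\big(\lambda+c(v)\big)+a_jx\Big)y_j\partial_{y_j},\qquad c(0)=0,\quad a=a_1+a_2 .
\end{equation}
We let vector fields act as derivations. A map $(x,\phi_1,\phi_2)$ conjugates $Y$ to $\Yn$ if and only if there is a function $V$ such that
\begin{equation}\label{eq:tri}
YV=axV,\qquad Y\phi_j=\Big((-1)^j\big(\lambda+c(V)\big)+a_jx\Big)\phi_j\quad(j=1,2),\qquad V=\phi_1\phi_2 .
\end{equation}
Our method is to solve these equations \emph{from left to right}. The first is linear. Once $V$ is known, the next two are linear as well. The last then holds automatically, because $\phi_1\phi_2$ satisfies the same equation as $V$.

The proof in \cite{Bit} first sums a center manifold, diagonalizes the linear part along it, and straightens two invariant hypersurfaces by majorant series in the Borel plane. After normalizing, it establishes a weak form of summability. It then upgrades this form through expansions in the space of leaves and a non-abelian theorem of Martinet and Ramis. None of these steps is needed here. Apart from textbook analysis, we quote two results. The uniqueness in Theorem~\ref{thm:formal} identifies our series with the one named in the statement. Brjuno's theorem, recalled below, shows that the hypotheses hold throughout a formal class. We do not revisit the power series description of the moduli space given at the end of \cite{Bit}.

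Several ingredients are borrowed. From \cite{Bit} we take the real flow of Section~\ref{sec:sect} and the idea of integrating along it, which follows Teyssier \cite{Tey}. We also take from \cite{Bit} the gluing arguments of Section~\ref{sec:class} and, in the study of isotropies, the ideas of treating the product of the components first and of comparing the fibers over $x$ and $2x$. Chatal and Stolovitch \cite{CS} use a resonant monomial as an extra variable in a related problem for diffeomorphisms. Lemma~\ref{lem:flat} adapts the standard Fourier argument for exponentially small splitting of separatrices \cite{GL}. Lemma~\ref{lem:split} is the classical Ramis--Sibuya argument \cite{Mal}. We iterate it to obtain the case of \cite[Th\'eor\`eme 5.2.1]{MR} that we need; see \cite{ST} for a similar iteration.

\subsection{Definitions and main results}

We use the maximum norm. A map is \emph{fibered} if it has the form $(x,\phi(x,y))$, and \emph{tangent to the identity} if it equals $\Id+O(\norm{(x,y)}^2)$. Set $\dv Y=\partial_{y_1}F_1+\partial_{y_2}F_2$.

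\begin{defn}
The \textbf{residue} of $Y$ is $\res(Y)=\partial_x(\dv Y)(0)$. The field $Y$ is \textbf{strictly non-degenerate} if $\re\res(Y)>0$. It is \textbf{div-integrable} if $Y_{|x=0}$ is analytically conjugate to the product of a unit and a linear vector field.
\end{defn}

Brjuno's theorem \cite{Mar} says that a holomorphic planar germ with eigenvalues $\pm\lambda\ne0$ is analytically conjugate to such a product as soon as it is formally conjugate to one.

\begin{thm}[{\cite{Bit0}, as stated in \cite[Theorem 1.5]{Bit}}]\label{thm:formal}
If $\res(Y)\notin\mathbb{Q}_{\le0}$, there is exactly one formal fibered diffeomorphism $\hat\Phi$ tangent to the identity such that $\hat\Phi_*Y$ has the form
\[
x^2\partial_x+\sum_{j=1,2}\big((-1)^j\lambda+a_jx+c_j(v)\big)y_j\partial_{y_j},\qquad a_j\in\C,\quad c_j\in v\C[[v]].
\]
\end{thm}

For $0<\epsilon<\pi/2$ consider the wide and narrow sectors
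\[
S_\pm=\Big\{x\ne0:\Big|\arg\frac{\pm x}{i\lambda}\Big|<\frac\pi2+\epsilon\Big\},\qquad
S_{\pm\lambda}=\Big\{x\neq0:\Big|\arg\frac{\pm x}{\lambda}\Big|<\epsilon\Big\},
\]
and put $S_0=S_+\cap S_-=S_\lambda\cup S_{-\lambda}$. If $S$ is one of these sets, write
\[
S(r)=\{(x,y):x\in S,\ \norm{(x,y)}<r\}.
\]
A \textbf{sectorial diffeomorphism} over $S$ is a holomorphic fibered map on some $S(r)$ that is tangent to the identity. Two of them are identified if they agree for small $r$. Gevrey expansions and 1-summability are taken with respect to $x$, uniformly in $y$ (see Section~\ref{sec:back}).

\begin{thm}[{\cite[Theorem 1.10 and Proposition 1.13]{Bit}}]\label{thm:main}
Let $Y$ be strictly non-degenerate and div-integrable.
\begin{enumerate}
\item The series $c_1,c_2$ converge and $c_1+c_2=0$. Thus $\hat\Phi_*Y$ is an analytic field $\Yn$ of the form \eqref{eq:norm}.
\item The map $\hat\Phi$ is 1-summable in every direction $\theta\ne\arg(\pm\lambda)$.
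\item For each $\epsilon\in\left]0,\pi/2\right[$ and each sign, exactly one sectorial diffeomorphism $\Phi_\pm$ over $S_\pm$ conjugates $Y$ to $\Yn$. It has $\hat\Phi$ as Gevrey-1 asymptotic expansion.
\end{enumerate}
\end{thm}

Now fix $\Yn$ with $c$ convergent and $\re a>0$. Let $[\Yn]$ be the set of analytic germs that are conjugate to $\Yn$ by a formal fibered diffeomorphism tangent to the identity. Let $\mathcal{G}$ be the group of analytic fibered diffeomorphisms tangent to the identity. An \emph{isotropy} is a map conjugating $\Yn$ to itself.

\begin{defn}
An element of $\Lambda_{\pm\lambda}$ is a sectorial isotropy over $S_{\pm\lambda}$, given for every $\epsilon<\pi/2$ compatibly with restriction, whose Gevrey-1 expansion is the identity. The \textbf{Stokes diffeomorphisms} of $Y$ are $\Phi_\lambda=\Phi_+\circ\Phi_-^{-1}$ over $S_\lambda$ and $\Phi_{-\lambda}=\Phi_-\circ\Phi_+^{-1}$ over $S_{-\lambda}$.
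\end{defn}

\begin{thm}[{\cite[Theorem 1.16]{Bit}}]\label{thm:class}
The assignment $Y\mapsto(\Phi_\lambda,\Phi_{-\lambda})$ induces a bijection
\[
[\Yn]/\mathcal{G}\longrightarrow\Lambda_\lambda\times\Lambda_{-\lambda}.
\]
\end{thm}

\begin{rem}
The radius $r$ may depend on $\epsilon$, in $y$ as well as in $x$. This is how we read the notation $S_{\pm\lambda}\times(\C^2,0)$ of \cite{Bit}, and the dependence cannot be avoided. Indeed, for $\lambda=a=1$ and $c=0$, the map $(x,y_1,y_2+x^{a_2}e^{(v-1)/x})$ belongs to $\Lambda_\lambda$. On any fixed polydisc in $y$, it is unbounded along rays with $\arg x$ close to $\pi/2$.
\end{rem}

\subsection{The transversally Hamiltonian case}

The Painlev\'e fields preserve $dy_1\wedge dy_2/x$ modulo $dx$. This property amounts to $\dv Y=x$, and such a field is called \textbf{transversally Hamiltonian}. A fibered map is \textbf{transversally symplectic} if its Jacobian is $1$.

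\begin{cor}[{\cite[Theorems 1.22 and 1.24]{Bit}}]\label{cor:ham}
Theorem~\ref{thm:main} applies to every transversally Hamiltonian $Y$, and the maps $\Phi_\pm$ are then transversally symplectic. If $a=1$, the Stokes diffeomorphisms put the transversally Hamiltonian members of $[\Yn]$, taken modulo the transversally symplectic elements of $\mathcal{G}$, in bijection with the transversally symplectic pairs in $\Lambda_\lambda\times\Lambda_{-\lambda}$.
\end{cor}

\subsection{Outline of the paper}

Section~\ref{sec:back} collects standard facts. Section~\ref{sec:prep} normalizes $Y$ analytically up to a remainder $O(x^N)$. Section~\ref{sec:sect} removes this remainder over $S_\pm$. Section~\ref{sec:class} shows that the two resulting maps are exponentially close and deduces the theorems.

\section{Background}\label{sec:back}

Replacing $x$ by $x/\lambda$ and $Y$ by $Y/\lambda$ does not change the residue, so \emph{we assume from now on that $\lambda=1$}. The letter $K$ denotes various constants. All $O$-estimates are uniform on the domain under consideration. We write
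\[
C=-y_1\partial_{y_1}+y_2\partial_{y_2},\qquad E=y_1\partial_{y_1}+y_2\partial_{y_2},\qquad \Omega=1+c(v)+\tfrac12(a_2-a_1)x,
\]
so that
\begin{equation}\label{eq:CE}
\Yn=x\big(x\partial_x+\tfrac a2E\big)+\Omega\,C .
\end{equation}

\subsection{Sectorial germs}

If $\Phi=(x,\phi)$ is a sectorial diffeomorphism over $S$, Cauchy's estimates show that $D_y\phi$ tends to the identity matrix at the origin. Hence, for small $r$, the map $\Phi$ is injective on $S(r)$ and its image contains $S(r/2)$. The sectorial diffeomorphisms over $S$ therefore form a group.

A function is \emph{flat on $S(r)$} if it is $O(e^{-B/|x|})$ there for some $B>0$. It is \emph{flat} if this holds for some $r$. The maps of the form $\Id+O(x^M)$ form a subgroup, and so do those of the form $\Id+\text{flat}$.

If a fibered map $\Phi$ with Jacobian $J$ conjugates $Y$ to $\tilde Y$, Liouville's formula reads
\begin{equation}\label{eq:liou}
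YJ=\big((\dv\tilde Y)\circ\Phi-\dv Y\big)J .
\end{equation}
Suppose that $\Phi$ is analytic or formal, and tangent to the identity. On $\{y=0\}$ both $YJ$ and $\phi$ are $O(x^2)$, so \eqref{eq:liou} gives $\res(\tilde Y)=\res(Y)$.

\subsection{Gevrey-1 expansions and 1-summability}

A holomorphic function $f$ on $S(r)$ has the \emph{Gevrey-1 expansion} $\sum f_k(y)x^k$ if the $f_k$ are holomorphic for $\norm y<r$ and, for some $A,B>0$,
\[
\Big|f-\sum_{k<n}f_k(y)x^k\Big|\le AB^{-n}n!\,|x|^n\quad\text{on }S(r)\text{ for all }n\ge0 .
\]
The functions with expansion $0$ are the flat ones. A series is \emph{1-summable in the direction $\theta$} if it is the Gevrey-1 expansion of a function over a sector of opening greater than $\pi$ bisected by $\theta$. This is equivalent to the Borel--Laplace definition \cite{Mal}.

\begin{lem}\label{lem:split}
Fix $\epsilon$. There is a constant $K_0$ such that the following holds for every $r>0$.
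\begin{enumerate}
\item To each holomorphic $h=O(x)$ on $S_0(r)$ one can attach, linearly in $h$, holomorphic functions $P_\pm h$ on $S_\pm(r)$ with
\[
P_+h-P_-h=h,\qquad \sup|P_\pm h|\le K_0\,r\sup|h/x| .
\]
\item If $h$ is flat on $S_0(r)$, then $P_+h$ and $P_-h$ have a common Gevrey-1 expansion, which vanishes at $x=0$.
\item If $f_\pm$ are bounded and holomorphic on $S_\pm(r)$ and $f_+-f_-$ is flat, then $f_+$ and $f_-$ have a common Gevrey-1 expansion, for a smaller radius.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function of $\arg x$ that equals $0$ near $\C^*\setminus S_-$ and $1$ near $\C^*\setminus S_+$. Extend $h$ by zero and put $H=h\,\partial\chi/\partial\bar x$, so that $|H|\le K|h/x|$. The function
\[
T(x,y)=\frac1\pi\int_{|\xi|<r}H(\xi,y)\Big(\frac1{x-\xi}+\frac1\xi\Big)\,d\mathrm{Area}(\xi)
\]
is holomorphic in $y$ and satisfies $\partial T/\partial\bar x=H$. Since $\int_{|\xi|<r}|x-\xi|^{-1}d\mathrm{Area}\le2\pi r$, we have $|T|\le4r\sup|H|$. So $P_+h=\chi h-T$ and $P_-h=(\chi-1)h-T$ satisfy (1).

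If $h$ is flat, then $|h|+|H|\le Ae^{-B/|x|}\le AB^{-n}n!\,|x|^n$ for all $n$. We obtain (2) by inserting into $T$ the identity
\[
\frac1{x-\xi}+\frac1\xi=-\sum_{k=1}^{n-1}\frac{x^k}{\xi^{k+1}}+\frac{x^n}{\xi^n(x-\xi)}\qquad(n\ge1).
\]

For (3), take $h=f_+-f_-$. The bounded functions $f_\pm-P_\pm h$ agree over $S_0$. By Riemann's extension theorem they define one holomorphic function near the origin, and (2) applies.
\end{proof}

\section{Analytic preparation up to any order $N$}\label{sec:prep}

A vector field is \emph{vertical} if it has no $\partial_x$ component.

\begin{prop}\label{prop:prep}
Let $Y$ be strictly non-degenerate and div-integrable, and let $N\ge2$. Some element of $\mathcal{G}$ conjugates $Y$ to $\Yn+x^NR$, where $R$ is analytic and vertical, and $\Yn$ has the form \eqref{eq:norm} with $c$ convergent and $a=\res(Y)$.
\end{prop}

The Lie derivative along $C$ multiplies $y^k=y_1^{k_1}y_2^{k_2}$ by the integer $k_2-k_1$, and $y^k\partial_{y_j}$ by the integer $k_2-k_1-(-1)^j$. For an analytic function or vertical field $f$, let the \emph{mean} $\av f$ be the sum of its terms for which this integer is zero. Call $f$ \emph{invariant} if $f=\av f$. The invariant functions are the functions of $(x,v)$, and the invariant fields are the fields $\sum b_j(x,v)y_j\partial_{y_j}$. If $\av f=0$, termwise division gives a convergent solution $g$ of $\mathcal{L}_Cg=f$ with $\av g=0$.

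\subsection{The hyperplane $\{x=0\}$}

By hypothesis, an analytic change of the variable $y$ gives $Y_{|x=0}=U(y)C$ with $U(0)=1$. We can take this change tangent to the identity, by composing it with the inverse of its linear part. Put $\nu(v)=1/\av{1/U}$ and solve $Cg=\nu/U-1$. The coordinates $\tilde y_j=y_je^{(-1)^jg}$ satisfy $\tilde y_1\tilde y_2=v$ and $UC\tilde y_j=(-1)^j\nu\tilde y_j$. We may therefore assume that
\[
Y_{|x=0}=\nu(v)C,\qquad \nu(0)=1 .
\]

\subsection{Averaging}

Write $Y=x^2\partial_x+\nu C+\sum_{n\ge1}x^nR_n(y)$ with $R_n$ vertical. The change $y\mapsto y+x^nW(y)$ leaves the terms of lower order in $x$ unchanged and replaces $R_n$ by $R_n+[\nu C,W]$. Solve successively
\[
[C,W']=\frac{\av{R_n}-R_n}{\nu},\qquad Cg=\frac{W'\nu}{\nu}.
\]
Both right-hand sides have mean zero, the second because $\av{W'}=0$ and $\nu$ is invariant. For $W=W'+gC$ we get
\[
[\nu C,W]=\nu[C,W']-(W'\nu)C+\nu(Cg)C=\av{R_n}-R_n ,
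\]
so the new $R_n$ is invariant. The change is tangent to the identity: for $n=1$ this holds because $R_1(0)=0$, whence $W(0)=0$. After doing this for $n=1,\dots,N-1$, we have $Y=Y'+O(x^N)$ with a vertical remainder and
\[
Y'=x^2\partial_x+\sum_{j=1,2}\big((-1)^j\nu(v)+xb_j(x,v)\big)y_j\partial_{y_j}.
\]

\subsection{Proof of Proposition~\ref{prop:prep}}

It remains to conjugate $Y'$ to a field \eqref{eq:norm} by an element of $\mathcal{G}$. Put $a_j=b_j(0,0)$ and $b=b_1+b_2$, so that $b(0,0)=a=\res(Y)$. On functions of $(x,v)$, the field $Y'$ acts as $xZ$, where $Z=x\partial_x+b\,v\partial_v$. Since $\re a>0$, the origin is a source of $Z$. Hence, for each germ $f(x,v)$ vanishing at the origin,
\[
\I f=\int_{-\infty}^0f\circ\exp(tZ)\,dt
\]
is holomorphic, vanishes at the origin, and satisfies $Z\I f=f$.

We now solve \eqref{eq:tri} for $Y'$. The function $V=v\exp\I(a-b)$ satisfies $Y'V=axV$. Define the convergent series $c$ by $1+c(V(0,v))=\nu(v)$. Then $1+c(V)-\nu(v)=x\,d(x,v)$, where $d$ is holomorphic and $d(x,0)=0$. The functions
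\[
\phi_j=y_j\exp\I\big(a_j-b_j+(-1)^jd\big)
\]
satisfy the two middle equations of \eqref{eq:tri}, and $\phi_1\phi_2=V$ because $\I$ is linear. \qed

\section{Sectorial analytic normalization}\label{sec:sect}

Put $\alpha=\re a>0$. Fix $\epsilon$ and an integer $M\ge2$ with $M>\alpha$. In this section $Y=\Yn+x^{M+2}R$, with $R$ analytic and vertical.

\begin{prop}\label{prop:sect}
There are sectorial diffeomorphisms $\Id+O(x^M)$ over $S_+$ and over $S_-$ that conjugate $Y$ to $\Yn$.
\end{prop}

We deduce this from a lemma on scalar linear equations.

\begin{lem}\label{lem:lin}
For each sign and each small $r_1>0$, there are $r>0$ and an open set $\U$, with $S_\pm(r)\subset\U\subset S_\pm(r_1)$, that has the following property. Let $k\in\R$ and $\mu\in\C$, and let $m>\re\mu$ be an integer. Let $L$ and $f$ be holomorphic on $\U$, with
\[
L=k\Omega+\mu x+O(x^2),\qquad f=O(x^{m+1}).
\]
Then the equation $Yu=Lu+f$ has exactly one holomorphic solution $u=O(x^m)$ on $\U$.
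\end{lem}

\subsection{Proof of Proposition~\ref{prop:sect}}

We have $Yv-axv=O(x^{M+2})$. The lemma, applied with $L=ax$, $f=axv-Yv$ and $m=M+1$, gives $V=v+O(x^{M+1})$ with $YV=axV$. Pass to a smaller $\U$ on which $V$ is small, and put
\[
L_j=(-1)^j\big(1+c(V)\big)+a_jx=(-1)^j\Omega+\tfrac a2x+O(x^{M+1}).
\]
By \eqref{eq:CE}, $Yy_j-L_jy_j=O(x^{M+1})$. The lemma, applied with $L=L_j$, $f=L_jy_j-Yy_j$ and $m=M$, gives $\phi_j=y_j+O(x^M)$ with $Y\phi_j=L_j\phi_j$.

Since $L_1+L_2=ax$, the function $u=\phi_1\phi_2-V=O(x^M)$ solves $Yu=axu$. By uniqueness, $u=0$. Thus \eqref{eq:tri} holds. \qed

\subsection{Asymptotic paths: proof of Lemma~\ref{lem:lin}}

Put $\delta=\pi/2-\epsilon$ and $\kappa=\frac12\sin(\delta/2)$. Let $\Delta=\{\norm{(x,y)}\le r_1\}$, with $r_1$ so small that $Y$ is holomorphic near $\Delta$ and $|1/\Omega-1|\le\kappa$ on $\Delta$. Set
\[
X=\pm\frac{i}{\Omega}\,Y,\qquad z=\pm\frac ix .
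\]
Then $Xz=1/\Omega$, and $S_\pm$ is the sector $|\arg z|<\pi-\delta$. Let $p_t=(x_t,y_t)$, $t\ge0$, be the real trajectory of $X$ that starts at a point $p=p_0$ over $S_\pm$. The next two estimates hold as long as it stays in $\Delta$.

\emph{The variable $x$.} We have $|z_t-z_0-t|\le\kappa t$. So $z_0-z_t$ lies in the complement of the sector, which is a convex cone. If $z_t$ lay in this cone, so would $z_0$. Hence $x_t\in S_\pm$. Moreover $|z_0+t|\ge2\kappa(|z_0|+t)$, and therefore
\begin{equation}\label{eq:x}
|x_t|\le\frac1{\kappa(|x_0|^{-1}+t)},\qquad \int_0^t|x_s|^{\beta+1}ds\le\frac{|x_0|^\beta}{\beta\kappa^{\beta+1}}\quad(\beta>0).
\end{equation}

\emph{The variable $y$.} On $S_\pm$, a power $|x^\mu|$ is comparable to $|x|^{\re\mu}$. By \eqref{eq:CE}, the functions $\eta_j=x^{-a/2}y_j$ satisfy
\[
X\eta_j=\pm i(-1)^j\eta_j+O\big(|x|^{M+2-\alpha/2}\big).
\]
The coefficient of $\eta_j$ is purely imaginary, so \eqref{eq:x} gives $|\eta_j(p_t)|\le|\eta_j(p_0)|+K|x_0|^{M+1-\alpha/2}$. Thus
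\[
\norm{y_t}\le K|x_t/x_0|^{\alpha/2}\big(\norm{y_0}+|x_0|^{M+1}\big).
\]

Since $\alpha>0$, these estimates give $\norm{p_t}\le K\norm{p_0}$. So, for small $r$, the trajectories starting in $S_\pm(r)$ never reach the boundary of $\Delta$, and they exist for all $t\ge0$. Let $\U$ be their union. It is open and forward invariant, and \eqref{eq:x} holds for every $p\in\U$ and every $t\ge0$.

\emph{The equation.} For $p\in\U$ put
\[
G(t,p)=\exp\Big(\mp i\int_0^t\frac L\Omega(p_s)\,ds\Big).
\]
Here $k$ is real, $\pm ix/\Omega=X\log x$, and $\int_0^\infty|x_s|^2ds$ is bounded by \eqref{eq:x}. Hence $|G(t,p)|\le K|x_0/x_t|^{\re\mu}$. Along a trajectory, the equation $Yu=Lu+f$ becomes
\begin{equation}\label{eq:ode}
\frac d{dt}\big(G(t,p)u(p_t)\big)=\pm i\,G(t,p)\frac f\Omega(p_t).
\end{equation}
If $u=O(x^m)$, then $G(t,p)u(p_t)\to0$ as $t\to\infty$. So the only possible solution is
\[
u(p)=\mp i\int_0^\infty G(s,p)\frac f\Omega(p_s)\,ds .
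\]
By \eqref{eq:x} with $\beta=m-\re\mu$, this integral converges locally uniformly and defines a holomorphic function $u=O(x^m)$ on $\U$. Since $G(t+s,p)=G(t,p)G(s,p_t)$, the product $G(t,p)u(p_t)$ equals the same integral taken over $[t,\infty[$. This gives \eqref{eq:ode}. \qed

\subsection{Isotropies over wide sectors}

\begin{prop}\label{prop:uniq}
The identity is the only sectorial isotropy of $\Yn$ over $S_+$ or over $S_-$.
\end{prop}

\begin{proof}
Let $(x,\psi_1,\psi_2)$ be such an isotropy. We use that the sector contains both real half-axes. The function $q=\psi_j(x,0)$ tends to $0$ and satisfies $x^2q'=((-1)^j+o(1))q$. A nonzero solution would blow up as $x\to0^+$ if $j=1$, and as $x\to0^-$ if $j=2$. So $\psi_j(x,0)=0$.

Suppose that the isotropy is not the identity. Among the nonzero terms of the expansions of $\psi_1-y_1$ and $\psi_2-y_2$ in powers of $y$, choose one of least degree, say $q(x)y^k$ in $\psi_j-y_j$. The series $c$ contributes only terms of higher degree to the equation for $\psi_j-y_j$. Hence
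\[
x^2q'+(n+\mu x)q=0,\qquad n=k_2-k_1-(-1)^j,\quad \mu=k_1a_1+k_2a_2-a_j ,
\]
and $q$ is a nonzero multiple of $e^{n/x}x^{-\mu}$. As $q$ is bounded on both half-axes, $n=0$. So $y^k=y_jv^l$ and $\mu=la$ for some $l\ge0$. As $\re a>0$, boundedness now gives $l=0$. The term is then a nonzero constant times $y_j$, which contradicts tangency to the identity.
\end{proof}

\section{Analytic classification}\label{sec:class}

One more statement is needed. As before, $M>\alpha=\re a>0$.

\begin{prop}\label{prop:flat}
If $\psi=\Id+O(x^M)$ is a sectorial isotropy of $\Yn$ over $S_0$, then $\psi-\Id$ is flat.
\end{prop}

\subsection{Proofs of the main results, assuming Proposition~\ref{prop:flat}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $M\ge2$ with $M>\re\res(Y)$. Proposition~\ref{prop:prep}, with $N=M+2$, gives $\Theta\in\mathcal{G}$ and an analytic field $\Yn$. For each $\epsilon$, Proposition~\ref{prop:sect} gives maps $\Psi_\pm=\Id+O(x^M)$ conjugating $\Theta_*Y$ to $\Yn$. Then $\Phi_\pm=\Psi_\pm\circ\Theta$ conjugates $Y$ to $\Yn$, and it is the only sectorial diffeomorphism over $S_\pm$ that does so, by Proposition~\ref{prop:uniq}.

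Proposition~\ref{prop:flat} applies to $\psi=\Phi_+\circ\Phi_-^{-1}=\Psi_+\circ\Psi_-^{-1}$. So $\Phi_+-\Phi_-=(\psi-\Id)\circ\Phi_-$ is flat, and by Lemma~\ref{lem:split}(3) the maps $\Phi_\pm$ have a common Gevrey-1 expansion. Asymptotic expansions commute with differentiation and with substitution into convergent series. This expansion is therefore a formal fibered diffeomorphism, tangent to the identity, that conjugates $Y$ to $\Yn$. By Theorem~\ref{thm:formal} it is $\hat\Phi$. This proves (1) and (3).

Finally, let $\theta\ne0,\pi$. For $\epsilon$ close to $\pi/2$, one of $S_\pm$ contains a sector of opening greater than $\pi$ bisected by $\theta$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Each $Y\in[\Yn]$ has residue $a$ and is div-integrable by Brjuno's theorem, so Theorem~\ref{thm:main} applies to it. By uniqueness, the maps $\Phi_\pm$ obtained for different $\epsilon$ are compatible. We have just seen that $\Phi_{\pm\lambda}-\Id$ is flat, so $\Phi_{\pm\lambda}\in\Lambda_{\pm\lambda}$. For $\Theta\in\mathcal{G}$, the normalizing maps of $\Theta_*Y$ are $\Phi_\pm\circ\Theta^{-1}$. Hence the Stokes diffeomorphisms depend only on the orbit of $Y$.

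\emph{Injectivity.} If $Y$ and $\tilde Y$ have the same Stokes diffeomorphisms, the two bounded maps $\tilde\Phi_\pm^{-1}\circ\Phi_\pm$ agree over $S_0$. By Riemann's theorem they define an element of $\mathcal{G}$, which conjugates $Y$ to $\tilde Y$.

\emph{Surjectivity.} Take a pair $(\psi_\lambda,\psi_{-\lambda})\in\Lambda_\lambda\times\Lambda_{-\lambda}$ and fix $\epsilon$. Let $\psi=(x,y+g)$ be equal to $\psi_\lambda$ over $S_\lambda$ and to $\psi_{-\lambda}^{-1}$ over $S_{-\lambda}$. Since $g$ is flat, we can choose $r\le1$ so that $g$ is flat on $S_0(2r)$ and $\norm g,\norm{D_yg}\le|x|/(2K_0)$ there. By Lemma~\ref{lem:split}(1), the map
\[
u\longmapsto P_-\big[g(x,y+u)\big]
\]
is a contraction of the set of holomorphic maps $u:S_-(r)\to\C^2$ with $\sup\norm u\le r$ into itself. Let $u_-$ be its fixed point, and put $u_+=P_+[g(x,y+u_-)]$. Then $u_+-u_-=g(x,y+u_-)$. In other words, the maps $\Phi_\pm=(x,y+u_\pm)$ satisfy $\Phi_+=\psi\circ\Phi_-$.

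By Lemma~\ref{lem:split}(2), $u_\pm=xw(y)+O(x^2)$ with the same $w$ for both signs. Compose both $\Phi_\pm$ on the right with $(x,y-xw(0))$. They become tangent to the identity and still satisfy $\Phi_+=\psi\circ\Phi_-$. In particular, they have a common expansion by Lemma~\ref{lem:split}(3).

The fields $\Phi_\pm^*\Yn$ agree over $S_0$ because $\psi$ is an isotropy. By Cauchy's estimates they are bounded over slightly narrower sectors, so they define an analytic germ $Y$. The common expansion of $\Phi_\pm$ conjugates $Y$ to $\Yn$, so $Y\in[\Yn]$. By uniqueness, $\Phi_\pm$ are the normalizing maps of $Y$. Its Stokes diffeomorphisms thus equal $\psi_{\pm\lambda}$ for the chosen $\epsilon$, and for every $\epsilon$ by analytic continuation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ham}]
If $\dv Y=x$, the residue is $1$. Also $Y_{|x=0}$ is Hamiltonian, so $Y$ is div-integrable by the Morse lemma. Let $J_\pm$ be the Jacobian of $\Phi_\pm$. Since $\dv\Yn=x$, formula \eqref{eq:liou} shows that $J_\pm\circ\Phi_\pm^{-1}-1$ is a first integral of $\Yn$, and it tends to $0$ at the origin. As in Proposition~\ref{prop:uniq}, a nonzero term $q(x)y^k$ of least degree would have $q$ proportional to $e^{(k_2-k_1)/x}x^{-k_1a_1-k_2a_2}$. Boundedness would force $k=0$ and $q$ constant, which is impossible. So $J_\pm=1$.

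It follows that the Stokes diffeomorphisms have Jacobian $1$, and so does the conjugacy constructed above in the proof of injectivity. Conversely, suppose that $a=1$ and that $Y\in[\Yn]$ has Stokes diffeomorphisms of Jacobian $1$. Then $J_+$ and $J_-$ glue to an analytic germ $J$. The map $\Theta=\big(x,\int_0^{y_1}J(x,s,y_2)\,ds,y_2\big)$ belongs to $\mathcal{G}$ and has Jacobian $J$. The field $\Theta_*Y$ has the same Stokes diffeomorphisms as $Y$, and its normalizing maps have Jacobian $1$. By \eqref{eq:liou} it is transversally Hamiltonian.
\end{proof}

\subsection{Isotropies over narrow sectors: proof of Proposition~\ref{prop:flat}}

\begin{lem}\label{lem:flat}
Let $u=O(x^M)$ be holomorphic on $S_0(r)$. If $f=\Yn u-axu$ is flat, then $u$ is flat.
\end{lem}

\begin{proof}
Put $\gamma=\frac12\cos\epsilon$. Decrease $r$ so that $|f|\le Ae^{-B/|x|}$ and $|\Omega-1|\le\gamma$ on $S_0(r)$. Then $\re(\Omega/x)$ has the sign of $\re x$, and its modulus is at least $\gamma/|x|$. Write $u=\sum_{n\in\mathbb{Z}}u_n$, where
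\[
u_n=\frac1{2\pi}\int_0^{2\pi}u(x,e^{-i\theta}y_1,e^{i\theta}y_2)\,e^{-in\theta}d\theta ,
\]
and define $f_n$ in the same way. These functions obey the same bounds as $u$ and $f$. Moreover $Cu_n=nu_n$, and $\Yn u_n-axu_n=f_n$ because $\Yn$ commutes with the rotations.

Fix $(x,y)\in S_0(r')$, where $r'=2^{-1-\alpha}r$. For $0<s\le2$ the point $p_s=(sx,s^{a/2}y)$ lies in $S_0(r)$. By \eqref{eq:CE}, the function $g(s)=s^{-a}u_n(p_s)$ satisfies
\[
g'(s)+\frac{n\,\Omega(p_s)}{s^2x}\,g(s)=\frac{f_n(p_s)}{s^{a+2}x}.
\]
We compute $g(1)=u_n(x,y)$ by integrating in the direction in which the homogeneous solutions do not grow.
\begin{itemize}
\item If $n\re x\ge0$, we integrate from $s=0$. There is no boundary term, since $g(s)=O(s^{M-\alpha})\to0$.
\item If $n\re x<0$, we integrate from $s=2$. The boundary value $g(2)$ is multiplied by a factor of modulus at most $\exp\big(-\int_1^2\gamma\,ds/(s^2|x|)\big)=e^{-\gamma/(2|x|)}$.
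\end{itemize}
In both cases
\[
|u_n(x,y)|\le e^{-\gamma/(2|x|)}\sup|u|+\frac A{|x|}\int_0^2s^{-\alpha-2}e^{-B/(s|x|)}ds .
\]
The right-hand side does not depend on $n$. It is flat, because $e^{-B/(s|x|)}\le e^{-B/(4|x|)}e^{-B/(2sr)}$. Finally, $u_n$ vanishes to order at least $|n|$ at $y=0$. On $S_0(r'/2)$ the Schwarz lemma therefore improves the bound by the factor $2^{-|n|}$, and we can sum over $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Write $\psi=(x,\psi_1,\psi_2)$. The equations \eqref{eq:tri} hold with $\Yn$ in place of $Y$ and $\psi_j$ in place of $\phi_j$. So the lemma applies to $u=\psi_1\psi_2-v$ with $f=0$, and $\psi_1\psi_2-v$ is flat. Next, $u=y_2(\psi_1-y_1)$ is $O(x^M)$, and
\[
\Yn u-axu=\big(c(v)-c(\psi_1\psi_2)\big)\,y_2\psi_1
\]
is now known to be flat. By the lemma $u$ is flat. Hence $\psi_1-y_1$ is flat, by the Schwarz lemma in the variable $y_2$. The same argument applies to $y_1(\psi_2-y_2)$.
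\end{proof}

\end{document}
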